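\documentclass[a4paper]{article}

\usepackage[hidelinks]{hyperref}
\usepackage{mathtools,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\wick}[1]{{\mathopen{:}#1\mathclose{:}}}
\DeclareMathOperator{\Ent}{Ent}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the invariance of $\phi^4$ measures\\ under the wave equation on the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
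\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Barashkov and Laarne:
the cubic wave equation on $\R^2$ has a unique global solution for almost all data
drawn from an infinite-volume $\phi^4$ measure, and its flow preserves the measure.
Talagrand's transport inequality supplies the estimates that are uniform in the volume.
Compactness then gives a stationary solution, and Gr\"onwall's inequality shows that
it is determined by its initial data.
The proof needs no stochastic quantization, no local existence theory and no solution theory on the torus.
It also gives weak invariance for the cubic Schr\"odinger equation.
\end{abstract}

\section{Introduction}

When a Hamiltonian PDE is posed at a regularity where the energy is infinite,
a Gibbs measure can take over the role of the conservation law.
Bourgain made this into a method for Schr\"odinger equations
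on the circle and the two-dimensional torus \cite{B94,B96}.
Here we consider the Wick-ordered wave equation
\begin{equation}\tag{NLW}\label{eq:nlw}
\partial_t^2u+(m^2-\Delta)u=-\lambda\,\wick{u^3},\qquad m,\lambda>0,
\end{equation}
on $\R^2$. Oh and Thomann \cite{OT20} settled the periodic problem.
The following result is due to Barashkov and Laarne \cite[Theorem~1.1 and Section~5]{BL};
our contribution is its proof.

\begin{theorem}[Global solutions and invariance]\label{thm:main}
Let $\mu$ be any infinite-volume $\phi^4$ measure and $\vec\mu$ its product with white noise.
Let $0<\eps<1/2$ and $\rho(x)=(1+|x|^2)^{-\alpha/2}$ with $\alpha>3$.
For $\vec\mu$-almost every initial datum, \eqref{eq:nlw} has exactly one mild solution $u$ on $\R_+$, and
\[
(u,\partial_tu)\in C\big(\R_+;\,H^{-\eps}(\rho)\times H^{-1-\eps}(\rho)\big).
\]
The maps $\Phi_t\colon(u,\partial_tu)(0)\mapsto(u,\partial_tu)(t)$ are measurable and preserve $\vec\mu$.
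\end{theorem}

Mild solutions are those of \cite{BL}; see Definition~\ref{def:solution}.
The bound $\eps<1/2$ is no loss. The space $H^{-\eps}(\rho)$ grows with $\eps$,
and the solution theory of \cite[Section~4.2]{BL} is set up for $\eps<1/12$.

The proof has three steps.
\begin{enumerate}
\item Talagrand's inequality couples the truncated $\phi^4$ measure to the free field
at a cost bounded by the relative entropy.
The entropy is in turn bounded by a sublinear power of the size of the coupling.
Both are therefore bounded per unit volume.
\item The Fourier-truncated periodic equations have stationary solutions.
We remove the truncation and the period in a single weak limit.
Because the limit is stationary, its nonlinearity is integrable in time,
so it is a linear wave plus a remainder that is continuous in $H^{1-\eps}$.
\item Two solutions of this form with the same data agree on every light cone.
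Hence the stationary solution is a function of its initial data, which is the invariance we want.
\end{enumerate}

The saving comes from never iterating a local existence theorem.
Such an iteration needs high moments of the Wick powers of the linear wave, uniformly in time and volume.
In \cite{BL} these are obtained from two stochastic heat equations and a Kolmogorov continuity argument.
They are then used in Bourgain's iteration, and in separate stability arguments for the two limits.
We need only one moment of order larger than~$1$ at a fixed time, and the entropy bound provides it.

The first two steps do not use the wave equation in an essential way.
They also prove the second result of \cite{BL}, stated there in $H^{-s}(\rho)$ for some $s>4$.

\begin{theorem}[Stationary solutions of NLS]\label{thm:nls}
Let $\mu$ be an infinite-volume complex $\phi^4$ measure, and let $\eps$ and $\rho$ be as above.
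There is a process $u$ with paths in $C(\R_+;H^{-2-\eps}(\rho))$ such that
$u(t)$ has law $\mu$ for every $t$, and almost surely $u$ is a mild solution of
\begin{equation}\tag{NLS}\label{eq:nls}
i\partial_tu+\Delta u=\lambda\,\wick{|u|^2u}.
\end{equation}
In particular, $\mu$-almost every initial datum has a global mild solution.
\end{theorem}

\subsection{The \texorpdfstring{$\phi^4$}{phi4} measure}

For $L\ge1$ let $\Lambda_L=[-L,L]^2$ with periodic boundary conditions.
We regard distributions on $\Lambda_L$ as periodic distributions on $\R^2$.
The Gaussian free field (GFF) $\nu_L$ is the centred Gaussian measure
with covariance $(m^2-\Delta)^{-1}$ on $\Lambda_L$.

Fix a smooth radial $\theta\colon\R^2\to[0,1]$ that equals $1$ for $|\xi|\le1/2$ and $0$ for $|\xi|\ge1$.
For dyadic $N\ge1$ let $J_N$ be the Fourier multiplier with symbol $\theta_N=\theta(\cdot/N)$.
Then $J_MJ_N=J_M$ for $M<N$.
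The Hermite polynomials are given by $e^{tx-at^2/2}=\sum_jH_j(x;a)t^j/j!$.
As in \cite{BL}, we Wick-order with respect to the covariance of the plane:
\[
\wick{\phi^j}_N=H_j(J_N\phi;a_N),\qquad
a_N=\frac1{(2\pi)^2}\int_{\R^2}\frac{\theta_N(\xi)^2}{m^2+|\xi|^2}\dd\xi .
\]
For any two tempered distributions, the generating function gives
\begin{equation}\label{eq:binomial}
\wick{(\phi+\psi)^j}_N=\sum_{i=0}^j\binom ji\,\wick{\phi^{j-i}}_N\,(J_N\psi)^i .
\end{equation}
The truncated Gibbs measure is the probability measure
\[
\mu_{L,N}=\mathcal Z_{L,N}^{-1}\,e^{-V_{L,N}}\,\nu_L,\qquad
V_{L,N}(\phi)=\frac\lambda4\int_{\Lambda_L}\wick{\phi^4}_N\dd x .
\]
As $N\to\infty$, $V_{L,N}$ has a limit $V_L$ in $L^2(\nu_L)$,
and the periodic $\phi^4$ measure $\mu_L$ is proportional to $e^{-V_L}\nu_L$.
An \emph{infinite-volume $\phi^4$ measure} is a weak limit in $H^{-\eps}(\rho)$
of $\mu_{L_n}$ along some sequence $L_n\to\infty$.
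There may be more than one. The existence of all these objects is reproved in Section~\ref{sec:measure}.

\subsection{Previous literature}

The closest works are \cite{BL} and the article of Oh, Tolomeo, Wang and Zheng \cite{OTWZ},
who treat all odd powers in the presence of damping and noise.
Both obtain their uniform bounds from the stochastic heat equation, following Mourrat and Weber \cite{MW},
and both approximate by the periodic flow.
Optimal transport appears in \cite{OTWZ} too, where it serves to compare the laws of data together with their Wick powers.
Tolomeo \cite{Tol} solved the stochastic cubic wave equation on $\R^2$ pathwise, without an invariant measure.

The ideas we combine have the following sources.
Step~1 is a static version of the variational method of Barashkov and Gubinelli \cite{BG20,BG21};
Lehec \cite{Leh} explains how the underlying stochastic control formula is related to Talagrand's inequality.
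The use of entropy per unit volume in this model goes back to Guerra, Rosen and Simon \cite{GRS}.
Mixed terms are absorbed into the gradient and quartic terms as in \cite{MW},
and the splitting into a linear part and a smoother remainder is that of \cite{B96,DPD}.

Step~2 is the compactness method of Albeverio and Cruzeiro \cite{AC}.
It was applied to dispersive equations in \cite{BTT,OT18,CdS}, and to \eqref{eq:nls} in \cite{BL}.
Step~3 follows the principle of Yamada and Watanabe \cite{YW}
that weak existence and pathwise uniqueness give a strong solution.
Ammari, Farhat and Sohinger \cite{AFS} prove an abstract form of this principle for deterministic equations.
The finite speed of propagation is used for uniqueness in \cite{BL,OTWZ} as well.

Our estimates on the measure are weaker than the auxiliary estimates of \cite{BL}.
We obtain neither exponential tails nor continuity in time of the Wick powers.
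The two theorems above require neither.

\subsection{Outline and notation}

Section~\ref{sec:spaces} collects the facts on function spaces.
Section~\ref{sec:measure} contains Step~1 and Section~\ref{sec:nlw} Steps~2 and~3.
Theorem~\ref{thm:nls} is proved in Section~\ref{sec:nls}.

\begin{itemize}
\item $\jb x=(1+|x|^2)^{1/2}$. A \emph{weight} is a function $\jb x^{-a}$ with $a\ge0$.
\item $\eps$ and $\rho$ are fixed as in Theorem~\ref{thm:main}, and $\omega=\rho^{1/3}$. Since $\alpha>3$, we have $\omega\in L^2$.
\item $M$ and $N$ are dyadic integers. Constants in $\lesssim$ never depend on $L$, $M$ or $N$.
\item $\vec u=(u,\partial_tu)$, and $\cH^\sigma(\gamma)=H^\sigma(\gamma)\times H^{\sigma-1}(\gamma)$ for a weight $\gamma$.
\item $\vec\mu_{L,N}$ is the product of $\mu_{L,N}$ and white noise on $\Lambda_L$.
\item A random field is \emph{homogeneous} if its law is invariant under spatial translations.
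\end{itemize}

\section{Weighted Sobolev spaces}\label{sec:spaces}

For a weight $\gamma$, $\sigma\in\R$ and $1<k<\infty$, put
\[
\norm f_{W^{\sigma,k}(\gamma)}=\norm{\jb\nabla^\sigma(\gamma f)}_{L^k(\R^2)},
\qquad H^\sigma(\gamma)=W^{\sigma,2}(\gamma).
\]
We omit $\gamma$ when it equals $1$. The following facts are standard.

\begin{enumerate}
\item[(S1)] An equivalent norm is $\norm{\gamma\jb\nabla^\sigma f}_{L^k}$,
and $H^\sigma(\gamma)$ is the weighted Besov space $B^\sigma_{2,2}(\gamma)$ used in \cite{BL}.
Test functions are dense, and the spaces grow as $\sigma$ or $\gamma$ decreases.
The embedding $H^\sigma(\gamma)\subset H^{\sigma'}(\gamma')$ is compact
if $\sigma'<\sigma$ and $\gamma'/\gamma\to0$ at infinity \cite[Section~4.2]{ET}.
\item[(S2)] $W^{\sigma,k}\subset W^{\sigma',l}$ if $k\le l$ and $\sigma-2/k\ge\sigma'-2/l$.
For $0<\vartheta<1$ and $p=4/(1+\vartheta)$, interpolation gives
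$\norm f_{W^{\vartheta,p}}\lesssim\norm f_{H^1}^{\vartheta}\norm f_{L^4}^{1-\vartheta}$
\cite[Sections~6.4--6.5]{BeL}.
\item[(S3)] $\norm{fg}_{W^{\sigma,k}}\lesssim\norm f_{W^{\sigma,k_1}}\norm g_{W^{\sigma,k_2}}$
if $\sigma>0$ and $1/k=1/k_1+1/k_2$, with all exponents in $(1,\infty)$ \cite{GO}.
\item[(S4)] On $W^{\sigma,k}(\gamma)$ the operators $J_N$ are uniformly bounded and converge strongly to the identity.
For $\delta>0$,
\[
\norm{f-J_Nf}_{W^{\sigma,k}(\gamma)}\lesssim N^{-\delta}\norm f_{W^{\sigma+\delta,k}(\gamma)}.
\]
For fixed $N$, the map $f\mapsto\gamma J_Nf$ is bounded from $H^\sigma(\gamma)$ to $L^2\cap L^\infty$.
All of this follows from Young's inequality and $\gamma(x)\lesssim\gamma(y)/\gamma(x-y)$.
\end{enumerate}

One choice of exponents serves for the whole proof.
Since $0<\eps<1/2$, there is $q\in(4,6)$ with $6/q-1<\eps<2/q$. Choose $s>0$ so small that
\begin{equation}\label{eq:exponents}
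\frac6q-1+s<\eps<\frac2q-s
\qquad\text{and}\qquad
\vartheta\coloneqq1-\frac4q+4s<\frac13 .
\end{equation}
Then $p\coloneqq4/(1+\vartheta)$ lies in $(3,4)$. Fix $r\in(1,p/3)$ and set
\[
Y(\gamma)=W^{s,q}(\gamma),\qquad X_0(\gamma)=\R,\qquad
X_j(\gamma)=W^{-s,q/j}(\gamma^j)\quad(1\le j\le4).
\]
We write $Y$ and $X_j$ when $\gamma=\omega$. The $j$th Wick power will lie in $X_j$.

\begin{lemma}[Products and embeddings]\label{lem:product}
For every weight $\gamma$:
\begin{enumerate}
\item[(a)] $\norm{Fh}_{X_{j+1}(\gamma)}\lesssim\norm F_{X_j(\gamma)}\norm h_{Y(\gamma)}$ for $0\le j\le3$;
\item[(b)] $H^{1-\eps}(\gamma)\subset Y(\gamma)$ and $X_3(\gamma)\subset H^{-\eps}(\gamma^3)$;
\item[(c)] $\norm h_{W^{2s,q}(\gamma)}^p\lesssim\norm{\gamma h}_{H^1}^2+\norm{\gamma h}_{L^4}^4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Absorbing the weights into the functions, we may take $\gamma=1$.
Part (a) is trivial for $j=0$. For $j\ge1$ it is dual to the bound
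$\norm{hg}_{W^{s,(q/j)'}}\lesssim\norm h_{W^{s,q}}\norm g_{W^{s,(q/(j+1))'}}$ from (S3).
Part (b) follows from (S2) and \eqref{eq:exponents}.
For (c), note that $\vartheta-2/p=2s-2/q$, so (S2) gives
$\norm h_{W^{2s,q}}^p\lesssim\norm h_{H^1}^{p\vartheta}\norm h_{L^4}^{p(1-\vartheta)}$.
Now use Young's inequality and $p\vartheta/2+p(1-\vartheta)/4=1$.
\end{proof}

Products of distributions always mean the continuous extension given by~(a).
They are local: the restriction of a product to an open set depends only on the restrictions of the factors.

\section{Construction of the measure}\label{sec:measure}

\subsection{Wick powers of the free field}

We use two classical Gaussian facts \cite[Chapter~I]{Simon}.
For jointly Gaussian centred $A,B$, Wick's formula reads
$\E[H_j(A;\E A^2)H_j(B;\E B^2)]=j!\,(\E AB)^j$.
By hypercontractivity, polynomials of degree at most $4$ in Gaussian variables
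satisfy $\norm\cdot_{L^k}\lesssim_k\norm\cdot_{L^2}$ for all $k<\infty$.
Put $\kappa=s/8$.

\begin{lemma}[Gaussian moments]\label{lem:gauss}
Let $Z$ have law $\nu_L$. For $1\le j\le4$, $1\le k<\infty$ and $M\le N$,
\[
\E\norm{\wick{Z^j}_M}_{X_j}^k\lesssim_k1,\qquad
\E\norm{\wick{Z^j}_M-\wick{Z^j}_N}_{X_j}^k\lesssim_kM^{-\kappa k}.
\]
\end{lemma}
\begin{proof}
By (S1), Minkowski's inequality and $\omega\in L^q$, it is enough to bound
the moments of $\jb\nabla^{-s}$ of these fields at one point.
By hypercontractivity, the second moment suffices.

Write $\sum^*$ for $|\Lambda_L|^{-1}$ times the sum over $(\pi/L)\Z^2$, and put $c(\xi)=(m^2+|\xi|^2)^{-1}$.
For $\delta>0$ we have $\sum_\xi^*\jb{\xi+\eta}^{-2-\delta}\lesssim_\delta1$ uniformly in $\eta$.
The variance of $J_MZ(x)$ is $a_{L,M}=\sum^*\theta_M^2c$.
For $Z_M^{(j)}=H_j(J_MZ;a_{L,M})$, Wick's formula gives
\[
\E\big|\jb\nabla^{-s}(Z^{(j)}_M-Z^{(j)}_N)(x)\big|^2
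=j!\sideset{}{^*}\sum_{\xi_1,\dots,\xi_j}
\frac{\big(\prod_i\theta_M(\xi_i)-\prod_i\theta_N(\xi_i)\big)^2}{\jb{\xi_1+\dots+\xi_j}^{2s}}\prod_ic(\xi_i).
\]
By symmetry we may assume that $\xi_1$ is the longest of the $\xi_i$.
The summand vanishes unless $|\xi_1|\ge M/2$, and then
\[
\prod_ic(\xi_i)\lesssim M^{-s/4}\jb{\xi_1}^{-2+s}\prod_{i\ge2}\jb{\xi_i}^{-2-s/4}.
\]
Since $\jb{\xi_1+\eta}^{-2s}\jb{\xi_1}^{-2+s}\le\jb{\xi_1+\eta}^{-2-s}+\jb{\xi_1}^{-2-s}$,
summing first over $\xi_1$ gives the bound $M^{-s/4}=M^{-2\kappa}$.
For $Z_M^{(j)}$ alone the same computation gives the bound $1$.

It remains to replace $a_{L,M}$ by $a_M$.
By the generating function, $\wick{Z^j}_M$ is a fixed linear combination of the terms
$b_M^l\,Z_M^{(j-2l)}$, where $b_M=a_{L,M}-a_M$.
The difference $b_N-b_M$ is the error in a Riemann sum of mesh at most $\pi$ for $(\theta_N^2-\theta_M^2)c$.
The gradient of this function is $O(\jb\xi^{-3})$ and vanishes for $|\xi|<M/2$.
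Hence $|b_N-b_M|\lesssim M^{-1}$. As $|b_1|\lesssim1$, the lemma follows.
\end{proof}

\subsection{Coupling by optimal transport}

Let us recall Talagrand's inequality \cite[Theorem~1.1]{Tal}.
Let $G$ be a standard Gaussian vector in a finite-dimensional Euclidean space,
and let $f$ be a probability density with respect to its law.
Then $G$ can be coupled to a vector $G'$ with density $f$ so that
\begin{equation}\label{eq:talagrand}
\tfrac12\,\E|G'-G|^2\le\E[f(G)\log f(G)].
\end{equation}
Let $f_{L,N}$ be the density of $\mu_{L,N}$ with respect to $\nu_L$,
and put $\Ent=\int f_{L,N}\log f_{L,N}\dd\nu_L$.

\begin{theorem}[Uniform coupling]\label{thm:coupling}
There is a homogeneous pair $(Z,\psi)$ such that $Z$ has law $\nu_L$ and $Z+\psi$ has law $\mu_{L,N}$, with
\[
\E\,\psi(0)^2\lesssim1,\qquad\E\norm{J_N\psi}_{W^{2s,q}(\omega)}^p\lesssim1 .
\]
Moreover, $\Ent\lesssim|\Lambda_L|$.
\end{theorem}
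\begin{proof}
Let $E_N$ be the space of real trigonometric polynomials on $\Lambda_L$ with frequencies $|\xi|\le N$,
with squared norm $\int_{\Lambda_L}(m^2g^2+|\nabla g|^2)$.
Under $\nu_L$ the component in $E_N$ is a standard Gaussian vector, independent of the other modes.
The density $f_{L,N}$ is bounded and depends only on this component.
Apply \eqref{eq:talagrand} in $E_N$, and give both fields the same independent higher modes.
This yields $Z$ and $Z+\psi$ with the required laws, where $\psi\in E_N$ has all moments.
Now translate the pair by an independent uniform point of $\Lambda_L$.
The two laws and the cost are unchanged, and the pair becomes homogeneous.

Jensen's inequality gives $\log\mathcal Z_{L,N}\ge-\E V_{L,N}(Z)$, so
\[
\Ent=-\E V_{L,N}(Z+\psi)-\log\mathcal Z_{L,N}\le\E\big[V_{L,N}(Z)-V_{L,N}(Z+\psi)\big].
\]
Put $h=J_N\psi$ and $F_i=\wick{Z^{4-i}}_N\,h^i$.
Expand the right-hand side by \eqref{eq:binomial}, divide by the volume and use homogeneity.
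Together with \eqref{eq:talagrand} this gives
\begin{equation}\label{eq:entropy}
\frac12\E\big[m^2\psi(0)^2+|\nabla\psi(0)|^2\big]
\le\frac{\Ent}{|\Lambda_L|}
\le-\frac\lambda4\E\,h(0)^4+\frac\lambda4\sum_{i=1}^3\binom4i|\E F_i(0)| .
\end{equation}

Let $\cE=\E[\psi(0)^2+|\nabla\psi(0)|^2+h(0)^4]$, which is finite.
We have $|\nabla\omega|\lesssim\omega\in L^2\cap L^4$, and $J_N$ is a contraction of $L^2(\Lambda_L)$.
Thus Lemma~\ref{lem:product}(c) and homogeneity give
\begin{equation}\label{eq:h}
\E\norm h_{W^{2s,q}(\omega)}^p\lesssim\E\big[h(0)^2+|\nabla h(0)|^2+h(0)^4\big]\le\cE .
\end{equation}
To estimate $\E F_i(0)$, we pair $\omega^4F_i$ with $\omega\in W^{s,(q/4)'}$. For $i\le3<p$,
\[
|\E F_i(0)|\lesssim\Big|\E\int\omega^5F_i\dd x\Big|
\lesssim\E\norm{F_i}_{X_4}
\lesssim\E\big[\norm{\wick{Z^{4-i}}_N}_{X_{4-i}}\norm h_Y^i\big]
\lesssim\cE^{i/p}.
\]
Here we used Lemma~\ref{lem:product}(a), and then H\"older's inequality with Lemma~\ref{lem:gauss} and \eqref{eq:h}.
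Now \eqref{eq:entropy} implies $\cE\lesssim1+\cE^{3/p}$, and hence $\cE\lesssim1$.
The claims follow from \eqref{eq:entropy} and \eqref{eq:h}.
\end{proof}

\subsection{Limit measures and their Wick powers}

\begin{lemma}[Moments of the truncated measure]\label{lem:moments}
Let $\vec\phi=(\phi,\phi')$ have law $\vec\mu_{L,N}$.
Then $\E\norm{\vec\phi}_{\cH^{-\eps}(\rho)}^2\lesssim1$. For $1\le j\le3$ and $M\le N$,
\[
\E\norm{\wick{\phi^j}_M}_{X_j}^r\lesssim1,\qquad
\E\norm{\wick{\phi^j}_M-\wick{\phi^j}_N}_{X_j}^r\lesssim M^{-\kappa r}.
\]
\end{lemma}
\begin{proof}
Write $\phi=Z+\psi$ as in Theorem~\ref{thm:coupling}.
By (S1), the free field and the white noise each contribute at most a constant times
$\norm\rho_{L^2}^2\sum^*\jb\xi^{-2-2\eps}\lesssim1$ to the first expectation.
The contribution of $\psi$ is at most a constant times $\E\norm{\rho\psi}_{L^2}^2\lesssim1$.

Let $h=J_N\psi$. For $M<N$ we have $J_M\psi=J_Mh$, so (S4) gives
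\[
\norm{J_M\psi}_Y+M^s\norm{J_M\psi-h}_Y\lesssim\norm h_{W^{2s,q}(\omega)}\qquad(M\le N).
\]
Expand the Wick powers by \eqref{eq:binomial} and apply Lemma~\ref{lem:product}(a).
Each term has one Gaussian factor, which has all moments,
and at most three factors whose $Y$ norms have bounded $p$th moments.
Since $3r<p$, H\"older's inequality gives the first bound.
In the difference we change one factor at a time.
Each term then contains $\wick{Z^i}_M-\wick{Z^i}_N$ or $J_M\psi-h$, and so gains $M^{-\kappa}$.
\end{proof}

\begin{lemma}[Existence of the limits]\label{lem:limits}
For fixed $L$, $\mu_{L,N}\to\mu_L$ in total variation.
The family $(\mu_L)_{L\ge1}$ is tight in $H^{-\eps}(\rho)$.
\end{lemma}
\begin{proof}
The potential $V_{L,N}$ is the pairing of $\wick{Z^4}_N$ with a fixed test function,
so by Lemma~\ref{lem:gauss} it converges to some $V_L$ in $L^2(\nu_L)$.
Thus $\mathcal Z_{L,N}^{-1}\le\exp\E V_{L,N}(Z)$ is bounded in $N$.
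The entropy bound makes the densities $f_{L,N}$ uniformly integrable.
If $\mathcal Z_{L,N}^{-1}\to z$ along a subsequence,
Vitali's theorem gives $f_{L,N}\to ze^{-V_L}$ in $L^1(\nu_L)$ along it.
The limit has integral $1$, which determines $z$ and proves the first claim.

The bound on $\E\norm\phi^2_{H^{-\eps}(\rho)}$ therefore holds for $\mu_L$.
It also holds with slightly smaller $\eps$ and $\alpha$, so the compact embedding in (S1) gives tightness.
\end{proof}

In particular, infinite-volume measures exist, and the set of them does not depend on $\eps$ or $\rho$.
From now on we fix one, $\mu=\lim\mu_{L_n}$.
Choose $N_n\to\infty$ so that $\mu_{L_n,N_n}$ is within $1/n$ of $\mu_{L_n}$ in total variation.
The periodic white noises are tight by the same argument.
They converge to white noise on $\R^2$, because their covariances on $C_c^\infty$ are eventually equal to its covariance.
Hence
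\begin{equation}\label{eq:diagonal}
\vec\mu_{L_n,N_n}\to\vec\mu\quad\text{weakly in }\cH^{-\eps}(\rho).
\end{equation}
We also note that, by (S4), for fixed $M$, $\sigma\in\R$ and $1\le j\le3$,
\begin{equation}\label{eq:continuity}
\phi\mapsto\wick{\phi^j}_M\quad\text{is continuous from }H^\sigma(\rho^2)\text{ to }H^0(\rho^6).
\end{equation}

\begin{lemma}[Wick powers in infinite volume]\label{lem:wick}
Let $\phi$ have law $\mu$ and let $1\le j\le3$.
Then $\wick{\phi^j}_M$ converges in $X_j$, almost surely and in $L^r(\mu)$, to a limit $\wick{\phi^j}$, and
$\E\norm{\wick{\phi^j}_M-\wick{\phi^j}}_{X_j}^r\lesssim M^{-\kappa r}$.
\end{lemma}
\begin{proof}
The $X_j$ norm is a supremum of pairings with test functions.
By \eqref{eq:continuity}, the quantities $\norm{\wick{\phi^j}_M}_{X_j}$ and
$\norm{\wick{\phi^j}_M-\wick{\phi^j}_{2M}}_{X_j}$ are therefore lower semicontinuous in $\phi$.
By Lemma~\ref{lem:moments} and \eqref{eq:diagonal},
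their $L^r(\mu)$ norms are $O(1)$ and $O(M^{-\kappa})$ respectively.
The second bound is summable over dyadic $M$.
\end{proof}

\section{Invariance of NLW on the plane}\label{sec:nlw}

\subsection{Linear part and mild solutions}

Put $D=(m^2-\Delta)^{1/2}$, $\cC_t=\cos(tD)$ and $\cS_t=D^{-1}\sin(tD)$.
The linear equation with data $\vec u_0=(u_0,u_1)$ has the solution $w(t)=\cC_tu_0+\cS_tu_1$,
and we write $\vec w(t)=U_t\vec u_0$.
The kernels of $\cC_t$ and $\cS_t$ are supported in $\{|x|\le|t|\}$ \cite[Section~12.1.2]{Evans},
so these operators act on distributions of arbitrary growth.

\begin{lemma}[Weighted linear flow]\label{lem:linear}
For every weight $\gamma$ and $\sigma\in\R$, $(U_t)$ is a strongly continuous group on $\cH^\sigma(\gamma)$.
\end{lemma}
\begin{proof}
For $\gamma=1$ this is Plancherel's theorem.
In general, take data in $C_c^\infty$ and put $z=\gamma w$.
Then $\partial_t^2z+D^2z=(\gamma\Delta\gamma^{-1}-\Delta)z$.
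The operator on the right has order one, and its coefficients and all their derivatives are bounded.
It therefore maps $H^\sigma$ to $H^{\sigma-1}$.
Duhamel's formula and Gr\"onwall's inequality give
$\norm{\vec z(t)}_{\cH^\sigma}\le Ce^{C|t|}\norm{\vec z(0)}_{\cH^\sigma}$, and we conclude by density.
\end{proof}

\begin{definition}[Mild solution]\label{def:solution}
A datum $\vec u_0\in\cH^{-\eps}(\rho)$ is \emph{admissible} if, for $j=1,2,3$,
the Wick powers $\wick{w^j}_M$ of its linear evolution converge in
$L^1_{\mathrm{loc}}(\R_+;X_j(\rho))$. We denote the limits by $\wick{w^j}$.
A \emph{mild solution} with this datum is a distribution $u=w+v$ such that
$\chi v\in C(\R_+;H^{1-\eps})$ for all $\chi\in C_c^\infty(\R^2)$ and
\begin{equation}\label{eq:mild}
v(t)=-\lambda\int_0^t\cS_{t-\tau}\big[\wick{w^3}+3\,\wick{w^2}\,v+3wv^2+v^3\big](\tau)\dd\tau .
\end{equation}
\end{definition}

By Lemma~\ref{lem:product}, the bracket lies in $L^1_{\mathrm{loc}}(\R_+;H^{-\eps}_{\mathrm{loc}})$.
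No growth condition is imposed on $v$.
We will show that almost all data are admissible.

\begin{remark}
This is the notion of solution in \cite[Definition~5.1]{BL}.
There $w$ is written as a free field plus a more regular function, and $\wick{w^j}$ is defined by binomial expansion.
By \eqref{eq:binomial} and Lemma~\ref{lem:product}(a), that expansion equals $\lim_M\wick{w^j}_M$.
\end{remark}

\subsection{Construction of a stationary solution}

On $\Lambda_L$ consider the truncated equation
\begin{equation}\label{eq:truncated}
\partial_t^2u+(m^2-\Delta)u=-\lambda J_N\wick{u^3}_N .
\end{equation}
The modes in $E_N$ form a finite-dimensional Hamiltonian system with energy
\[
\frac12\int_{\Lambda_L}\big((\partial_tu)^2+m^2u^2+|\nabla u|^2\big)\dd x+V_{L,N}(u).
\]
Since $V_{L,N}$ is bounded below, its flow is global.
By Liouville's theorem it preserves the Gibbs measure of this energy.
The other modes are independent harmonic oscillators, each of which preserves its Gaussian law.
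Thus \eqref{eq:truncated} preserves $\vec\mu_{L,N}$.
Let $\vec u^{\,n}$ be the stationary solution with $L=L_n$ and $N=N_n$.

\begin{theorem}[Stationary solution]\label{thm:stationary}
There is a probability measure $P$ on the Polish space $\Omega=C(\R_+;\cH^{-2}(\rho^2))$
under which $\vec u(t)$ has law $\vec\mu$ for every $t$.
For $P$-almost every path, $\vec u(0)$ is admissible, $u$ is a mild solution with this datum,
and $\vec u=(u,\partial_tu)\in C(\R_+;\cH^{-\eps}(\rho))$.
\end{theorem}
\begin{proof}
\emph{Tightness.}
By \eqref{eq:truncated}, (S4) and Lemma~\ref{lem:product}(b),
\[
\norm{\partial_t\vec u^{\,n}}_{\cH^{-1-\eps}(\rho)}
\lesssim\norm{\vec u^{\,n}}_{\cH^{-\eps}(\rho)}+\norm{\wick{(u^n)^3}_{N_n}}_{X_3}.
\]
By stationarity and Lemma~\ref{lem:moments}, the norm of $\vec u^{\,n}$ in
$W^{1,r}([0,T];\cH^{-1-\eps}(\rho))$ has bounded expectation for each $T$.
Since $r>1$, bounded sets of this space are uniformly H\"older continuous in time.
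By (S1) and Arzel\`a--Ascoli they are relatively compact in $C([0,T];\cH^{-2}(\rho^2))$.
The laws of $\vec u^{\,n}$ are therefore tight in $\Omega$.
Pass to a subsequence with weak limit $P$. By \eqref{eq:diagonal}, its one-time marginals equal $\vec\mu$.

The bounds of Lemma~\ref{lem:wick} are summable in $M$, and we may integrate them in time.
Hence, $P$-almost surely,
\begin{equation}\label{eq:time-wick}
\wick{u^j}_M\to\wick{u^j}\quad\text{in }L^1_{\mathrm{loc}}(\R_+;X_j),\qquad j=1,2,3 .
\end{equation}

\emph{The limit equation.}
Fix $T$. For a path $\vec u$ and a forcing $F$, define the residual
\[
R(\vec u,F)=\sup_{t\le T}\Big\|\vec u(t)-U_t\vec u(0)
+\lambda\int_0^tU_{t-\tau}(0,F(\tau))\dd\tau\Big\|_{\cH^{-2}(\rho^6)} .
\]
By Lemma~\ref{lem:linear}, $R$ is Lipschitz in $F\in L^1([0,T];H^{-1}(\rho^6))$.
By \eqref{eq:continuity}, the map $\vec u\mapsto R(\vec u,\wick{u^3}_M)$ is continuous on $\Omega$.
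The residual of $\vec u^{\,n}$ vanishes for $F=J_{N_n}\wick{(u^n)^3}_{N_n}$.
Moreover, $\norm{J_NF-F}_{H^{-1}(\rho)}\lesssim N^{-1/2}\norm F_{X_3}$ by (S4) and Lemma~\ref{lem:product}(b).
So Lemma~\ref{lem:moments} and stationarity give
\[
\E R\big(\vec u^{\,n},\wick{(u^n)^3}_M\big)\lesssim_TM^{-\kappa}+N_n^{-1/2}\qquad(M\le N_n).
\]
Letting $n\to\infty$, we get $\E_PR(\vec u,\wick{u^3}_M)\lesssim_TM^{-\kappa}$.
Letting $M\to\infty$ and using \eqref{eq:time-wick} and Fatou's lemma, we get $R(\vec u,\wick{u^3})=0$ almost surely.
Taking $T\in\mathbb N$, we conclude that almost surely
\begin{equation}\label{eq:duhamel}
\vec u(t)=U_t\vec u(0)-\lambda\int_0^tU_{t-\tau}\big(0,\wick{u^3}(\tau)\big)\dd\tau\qquad\text{for all }t\ge0 .
\end{equation}
In particular, the second component of $\vec u$ is the time derivative of the first.

\emph{Regularity.}
Almost surely $\vec u(0)\in\cH^{-\eps}(\rho)$,
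and $\wick{u^3}$ is locally integrable in time with values in $X_3\subset H^{-\eps}(\rho)$.
Let $w$ be the linear evolution of $\vec u(0)$ and put $v=u-w$.
Then \eqref{eq:duhamel} and Lemma~\ref{lem:linear} show that
\[
\vec u\in C(\R_+;\cH^{-\eps}(\rho)),\qquad v\in C(\R_+;H^{1-\eps}(\rho))\subset C(\R_+;Y(\rho)).
\]
By (S4), $J_Mv\to v$ in $Y(\rho)$ locally uniformly in time.
Now use \eqref{eq:binomial} in both directions:
\[
\wick{w^j}_M=\sum_{i=0}^j\binom ji\wick{u^{j-i}}_M(-J_Mv)^i,\qquad
\wick{u^3}_M=\sum_{i=0}^3\binom3i\wick{w^{3-i}}_M(J_Mv)^i .
\]
By \eqref{eq:time-wick} and Lemma~\ref{lem:product}(a),
the first sum converges in $L^1_{\mathrm{loc}}(\R_+;X_j(\rho))$. Thus $\vec u(0)$ is admissible.
Passing to the limit in the second identity shows that $\wick{u^3}$ is the bracket in \eqref{eq:mild}.
So \eqref{eq:mild} is the first component of \eqref{eq:duhamel}.
\end{proof}

\subsection{Uniqueness and invariance}

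\begin{lemma}[Uniqueness]\label{lem:unique}
An admissible datum has at most one mild solution.
\end{lemma}
\begin{proof}
Let $w+v$ and $w+\tilde v$ be mild solutions and put $d=v-\tilde v$.
Let $B_R$ be the open ball of radius $R$ about the origin.
For a ball $B$, let $\norm f_{H^\sigma(B)}$ be the infimum of $\norm g_{H^\sigma}$ over all $g$ that equal $f$ on $B$.

Fix $R$ and $\chi\in C_c^\infty$ with $\chi=1$ on $B_R$.
On $B_R$, the two brackets in \eqref{eq:mild} differ by $Qd$, where
\[
Q=3\,\wick{w^2}+3w\chi(v+\tilde v)+\chi^2(v^2+v\tilde v+\tilde v^2)\in L^1([0,R];X_2(\rho)).
\]
Lemma~\ref{lem:product} gives
$\norm{\chi Qg}_{H^{-\eps}}\lesssim_R\norm Q_{X_2(\rho)}\norm g_{H^{1-\eps}}$ for all $g$.
Taking the infimum over extensions $g$, we obtain for every ball $B\subset B_R$
\[
\norm{Qd}_{H^{-\eps}(B)}\lesssim_R\norm Q_{X_2(\rho)}\norm d_{H^{1-\eps}(B)} .
\]
The operator $\cS_t$ is bounded from $H^{-\eps}$ to $H^{1-\eps}$ uniformly in $t$.
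By the support of its kernel,
\[
\norm{\cS_{t-\tau}F}_{H^{1-\eps}(B_{R-t})}\lesssim\norm F_{H^{-\eps}(B_{R-\tau})}\qquad(0\le\tau\le t<R).
\]
Hence the bounded nondecreasing function
$y(t)=\sup_{\tau\le t}\norm{d(\tau)}_{H^{1-\eps}(B_{R-\tau})}$ satisfies
\[
y(t)\lesssim_R\int_0^t\norm{Q(\tau)}_{X_2(\rho)}\,y(\tau)\dd\tau\qquad(0\le t<R).
\]
Gr\"onwall's inequality gives $y=0$. Since $R$ is arbitrary, $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By inner regularity, there are compact sets $K_1\subset K_2\subset\cdots$ in $\Omega$
whose union $K$ has $P(K)=1$ and consists of paths with the properties in Theorem~\ref{thm:stationary}.
Let $e(\vec u)=\vec u(0)$. The set $\Sigma=e(K)$ is $\sigma$-compact in $\cH^{-2}(\rho^2)$, hence Borel,
and $\vec\mu(\Sigma)\ge P(K)=1$.
Every datum in $\Sigma$ is admissible and has a mild solution with the stated continuity.
By Lemma~\ref{lem:unique} it has no other.

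Consequently $e$ is injective on $K$, and so it is a homeomorphism from each $K_i$ onto its image.
Its inverse $\Phi\colon\Sigma\to K$ is therefore Borel, and so is $\Phi_t(\vec u_0)=\Phi(\vec u_0)(t)$.
The Borel sets of $\cH^{-\eps}(\rho)$ and of $\cH^{-2}(\rho^2)$ are both generated by pairings with test functions,
so it does not matter which space we use here.
Finally, $\vec u(t)=\Phi_t(\vec u(0))$ holds $P$-almost surely, and both $\vec u(0)$ and $\vec u(t)$ have law $\vec\mu$.
Thus $\Phi_t$ preserves $\vec\mu$.
\end{proof}

\section{Stationary solutions of NLS}\label{sec:nls}

The complex free field is $Z_1+iZ_2$ with $Z_1,Z_2$ independent of law $\nu_L$.
For $\phi=\phi_1+i\phi_2$ put
\begin{align*}
\wick{|\phi|^4}_N&=\wick{\phi_1^4}_N+2\,\wick{\phi_1^2}_N\,\wick{\phi_2^2}_N+\wick{\phi_2^4}_N
=|J_N\phi|^4-8a_N|J_N\phi|^2+8a_N^2,\\
\wick{|\phi|^2\phi}_N&=(|J_N\phi|^2-4a_N)J_N\phi .
\end{align*}
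The complex measures are defined as before, with $\wick{|\phi|^4}_N$ in the potential.

\begin{proof}[Proof of Theorem~\ref{thm:nls}]
Both expressions above are linear combinations of the monomials $\wick{\phi_1^{j_1}}_N\,\wick{\phi_2^{j_2}}_N$.
Section~\ref{sec:measure} applies to these with $j=j_1+j_2$ after three changes.
In Lemma~\ref{lem:gauss}, independence replaces $j!$ by $j_1!\,j_2!$.
Talagrand's inequality is applied in $E_N\times E_N$.
The expansion \eqref{eq:binomial} is made in each component, and the quartic term in \eqref{eq:entropy} becomes $|h|^4$.

The truncated equation $i\partial_tu+\Delta u=\lambda J_N\wick{|u|^2u}_N$ is Hamiltonian on the low modes.
There it conserves both $\frac12\int|\nabla u|^2+V_{L,N}$ and $\int|u|^2$, and it rotates each of the other modes.
It therefore preserves $\mu_{L,N}$.
The time derivatives of its stationary solutions have bounded $r$th moments in $H^{-2-\eps}(\rho)$.
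As in Theorem~\ref{thm:stationary}, their laws are tight in $C(\R_+;H^{-3}(\rho^2))$,
and a limit along $(L_n,N_n)$ has one-time marginals $\mu$.
We repeat the limit argument of that proof with the residual
\[
R(u,F)=\sup_{t\le T}\Big\|u(t)-u(0)-i\int_0^t(\Delta u-\lambda F)\dd\tau\Big\|_{H^{-5}(\rho^6)} .
\]
It shows that $R(u,\wick{|u|^2u})=0$ almost surely for all $T$.
By stationarity, the integrand is almost surely in $L^1_{\mathrm{loc}}(\R_+;H^{-2-\eps}(\rho))$.
So $u$ is absolutely continuous with values in $H^{-2-\eps}(\rho)$.
Differentiating $\tau\mapsto\langle u(\tau),e^{i(t-\tau)\Delta}f\rangle$ for Schwartz functions $f$ gives the mild formulation
\[
u(t)=e^{it\Delta}u(0)-i\lambda\int_0^te^{i(t-\tau)\Delta}\,\wick{|u|^2u}(\tau)\dd\tau
\]
as an identity of tempered distributions.
Finally, the initial values of a $\sigma$-compact set of such paths with probability one
form a Borel set of full $\mu$-measure.
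\end{proof}

\end{document}
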